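\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rs}{\mathcal{R}_s}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\bight}{bight}
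\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Symbolic powers of Du Bois ideals]{Finite generation and stability
of depth of symbolic powers of Du Bois ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the local ring of a smooth $n$-dimensional variety at a closed
point, or a polynomial ring in $n$ variables, in characteristic zero.
Suppose that $S/I$ has Du Bois singularities and that $I$ is licci, of any
height, or has big height at most two. We prove that the symbolic Rees
algebra of $I$ is Noetherian and has rational singularities, and that
$$\min_k\depth(S/I^{(k)})=\lim_{k\to\infty}\depth(S/I^{(k)})=n-\ell_s(I),$$
where $\ell_s(I)$ is the symbolic analytic spread. For homogeneous ideals,
we bound the generation degree of the algebra and the index of depth
stability in terms of $n$ alone. Thus these well-known properties of
squarefree monomial ideals are shared by all licci ideals and all unmixed
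ideals of height two which define rational or log canonical singularities,
or which are homogeneous with a squarefree initial ideal.
\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Throughout, $\KK$ is an algebraically closed field of characteristic zero.
The ring $(S,\mm)$ is either the local ring at a closed point of a smooth
$n$-dimensional variety over $\KK$, or the polynomial ring
$\KK[x_1,\dots,x_n]$ with its homogeneous maximal ideal. In the second case
ideals are assumed to be homogeneous. For a nonzero proper ideal $I$, we
write $\Rs(I)=\bigoplus_{k\geq0}I^{(k)}t^k$ for the {\it symbolic Rees
algebra} and $\ell_s(I)=\dim\Rs(I)/\mm\Rs(I)$ for the {\it symbolic analytic
spread}. Brodmann \cite{b} showed that $\depth(S/I^k)$ is eventually
constant. If the same is true of $\depth(S/I^{(k)})$, then the least exponent
from which this function is constant is denoted by ${\rm dstab}_s(I)$.

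The symbolic powers of a squarefree monomial ideal $I$ behave very well. The
algebra $\Rs(I)$ is Noetherian, normal and Cohen--Macaulay (see \cite{hht}),
and by results of Varbaro \cite{v} and of Hoa, Kimura, Terai and Trung
\cite{hktt},
\begin{equation} \label{eq:depth}
\min_k\depth(S/I^{(k)})=\lim_{k\to\infty}\depth(S/I^{(k)})=n-\ell_s(I).
\end{equation}
Seyed Fakhari \cite{sf}, whose paper is our starting point, derived
(\ref{eq:depth}) from an inequality of Monta\~no and N\'u\~nez-Betancourt
\cite{mn} together with the finite generation of $\Rs(I)$. Bounds for
${\rm dstab}_s(I)$ are given in \cite{hktt,sf}.

For general ideals these properties fail. Roberts \cite{r} answered a
question of Cowsik by finding a prime ideal whose symbolic Rees algebra is
not Noetherian, and Goto, Nishida and Watanabe \cite{gnw} found such primes
among space monomial curves. Nguyen and Trung \cite{nt} showed that the depth
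of symbolic powers can follow any positive, eventually periodic function. In
the positive direction, De Stefani, Monta\~no and N\'u\~nez-Betancourt
\cite{dmn} extended the splitting method of \cite{mn} to the {\it symbolic
$F$-split} ideals in prime characteristic, and obtained the stability of
depth for several determinantal families. There, finite generation is taken
from the existing theory of each family. Moreover, as shown in \cite{dmn},
even strong $F$-regularity of $S/I$ does not make $I$ symbolic $F$-split.

Stanley--Reisner rings have Du Bois singularities, a class which also
contains all rational and all log canonical singularities. We call $I$ a
{\it Du Bois ideal} if $S/I$ belongs to this class. This suggests a question
which does not refer to any particular family of equations.

\begin{ques} \label{qmain}
For which Du Bois ideals $I$ is $\Rs(I)$ Noetherian, and for which of them
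does {\rm(\ref{eq:depth})} hold?
\end{ques}

Our main result, Theorem \ref{main}, states that if a Du Bois ideal $I$
\begin{itemize}
\item[(a)] is in the linkage class of a complete intersection (licci), or
\item[(b)] has no minimal prime of height greater than two,
\end{itemize}
then $\Rs(I)$ is Noetherian with rational singularities and
(\ref{eq:depth}) holds. Case (a) puts no restriction on the height and
includes all Gorenstein ideals of height three. Case (b) requires no
Cohen--Macaulay hypothesis. The Du Bois condition cannot be removed in either
case (Example \ref{nine}). In Theorem \ref{uniform}, we show that the
homogeneous ideals of this kind in $n$ variables have only finitely many
symbolic depth functions. In particular,
$${\rm dstab}_s(I)\leq N(n)$$
for a constant $N(n)$, which also bounds the degrees of the generators of
$\Rs(I)$. Our argument does not make $N(n)$ explicit.

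The proof has two parts. In Section \ref{sec3}, we obtain finite generation
and (\ref{eq:depth}) for every radical ideal whose log canonical threshold
satisfies
$$\lct(I)>\bight(I)-1,$$
where $\bight(I)$ is the largest height of a minimal prime of $I$. This rests
on the theorems of Birkar, Cascini, Hacon and McKernan \cite{bchm}. Using them
to extract divisors of small log discrepancy, and then passing to an extended
Rees algebra, is a familiar technique in birational geometry (see, e.g.,
\cite{lx}). An early use of anticanonical positivity for symbolic Rees
algebras is due to Cutkosky \cite{c}. In Section \ref{sec4}, we verify the
threshold condition. For licci ideals, we adapt the argument with generic
links by which Huneke and Ulrich \cite[Section 5]{hu} restricted the graded
shifts of such ideals. We run it in the extended Rees algebra of a valuation,
and the information on shifts is replaced by the logarithmic poles found by
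Kov\'acs, Schwede and Smith \cite{kss}. Log canonical thresholds were studied
under generic linkage by Niu \cite{n}.

\section{Preliminaries} \label{sec2}

This section fixes the notation and records the results that we quote.

For homogeneous ideals, the assertions of Sections \ref{sec3} and \ref{sec4}
can be checked after localizing at $\mm$. So in those sections $S=\OO_{X,x}$,
where $X=\Spec R$ is a smooth affine variety which we shrink around $x$ when
needed. We assume that $\omega_X$ is generated by an $n$-form $\theta$. A
radical ideal of $S$ and its contraction to $R$ are denoted by the same
letter.

Divisorial valuations are normalized to have value group $\ZZ$. If $v$ is the
order of vanishing along a prime divisor $F$ on a smooth birational model $W$
of $X$, its {\it log discrepancy} is $A(v)=1+\ord_F(K_{W/X})$. For an
effective $\QQ$-divisor $\Delta$ on $X$, set $A_\Delta(v)=A(v)-v(\Delta)$. The
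pair $(X,\Delta)$ is {\it klt} if $A_\Delta(v)>0$ for all $v$. For pairs on
normal varieties we follow \cite{km}. A variety which carries a klt pair with
effective boundary has rational singularities, and hence is Cohen--Macaulay
\cite[Theorem 5.22]{km}.

For a nonzero prime $\pp$, the order function $\ord_\pp$ of the regular local
ring $R_\pp$ is a divisorial valuation with $A(\ord_\pp)=\hgt\pp$. If $I$ is
radical, then
$$I^{(k)}=\{f : \ord_\pp(f)\geq k \text{ for all } \pp\in\Min(I)\}.$$

\begin{dfn}
The {\it log canonical threshold} $\lct(I)$ is the minimum of $A(v)/v(I)$ over
the divisorial valuations $v$ with $v(I)>0$ whose center contains $x$.
\end{dfn}

This minimum is attained on any log resolution of $I$. Let $0<c<\lct(I)$ be
rational and let $\Delta=\frac cN\sum_{j=1}^N\dv(f_j)$, with $N>c$ and general
$f_j\in I$. After shrinking $X$, Bertini's theorem gives (see
\cite[Section 9.2]{l})
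\begin{equation} \label{eq:general}
(X,\Delta)\text{ is klt, and } v(\Delta)\geq c\,v(I)\text{ for all } v.
\end{equation}

\begin{thm} \label{mmp}
{\rm(\cite[Corollary 1.4.3 and Theorem 1.2]{bchm})}
\begin{itemize}
\item[(i)] Let $(X,\Delta)$ be klt. Any finite set of exceptional divisorial
valuations $v$ with $A_\Delta(v)\leq1$ is the set of exceptional divisors of a
projective birational morphism $Y\to X$ with $Y$ normal and $\QQ$-factorial.
\item[(ii)] If $\pi:Y\to X$ is projective and birational and $(Y,B)$ is klt,
with $B$ an effective $\QQ$-divisor, then
$\bigoplus_{m\geq0}\pi_*\OO_Y(\lfloor m(K_Y+B)\rfloor)$ is a finitely generated
$\OO_X$-algebra.
\end{itemize}
\end{thm}

A reduced scheme $Z$ is {\it Du Bois} if the natural map
$\OO_Z\to\underline\Omega^0_Z$ is a quasi-isomorphism. Rational singularities
\cite{k} and log canonical singularities \cite{kk} are Du Bois. So are
Stanley--Reisner rings, being $F$-pure modulo every prime \cite{s2}. Since Du
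Bois singularities deform \cite{ks}, every homogeneous ideal with a squarefree
initial ideal is Du Bois. We use three properties.
\begin{itemize}
\item[(D1)] Let $\pi:W\to X$ be a log resolution of a Du Bois ideal $I$ which
is an isomorphism outside $V(I)$, and let $E$ be the reduced preimage of
$V(I)$. Then $I\to\mathbf{R}\pi_*\OO_W(-E)$ is a quasi-isomorphism
\cite[Theorem 4.6]{s1}.
\item[(D2)] Let $Z$ be Du Bois and equidimensional. Let $\rho:Z'\to Z$ be a
resolution which is an isomorphism over the smooth locus, such that the reduced
preimage $\Gamma$ of the singular locus is a simple normal crossing divisor.
Then $\omega_Z\subseteq\rho_*\omega_{Z'}(\Gamma)$. This follows by dualizing the
natural map $\mathbf{R}\rho_*\OO_{Z'}(-\Gamma)\to\underline\Omega^0_Z\simeq\OO_Z$,
which is generically the identity (see \cite{kss}).
\item[(D3)] If $I$ is a homogeneous Du Bois ideal, then $H^i_\mm(S/I)_j=0$ for
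all $i$ and all $j>0$ \cite[Proposition 4.4]{mss}.
\end{itemize}
Here the canonical module of a reduced scheme $V$ of pure dimension $d$ is
viewed as a module of rational $d$-forms \cite{kw}. It satisfies Serre's
condition $(S_2)$, and it contains the direct image of the canonical module of
the normalization of $V$.

\begin{dfn}
An ideal $I$ of height $h$ in the local ring $S$ is {\it licci} if there are
unmixed ideals $I=I_0,I_1,\dots,I_s$ of height $h$ such that $I_s$ is a complete
intersection and, for each $j<s$, we have $I_{j+1}=(\alpha):I_j$ for some
regular sequence $\alpha=\alpha_1,\dots,\alpha_h$ in $I_j$. A homogeneous ideal
is called licci if its localization at $\mm$ is licci.
\end{dfn}

We recall the basic facts of linkage \cite{ps}. Let $J$ be an unmixed ideal of
height $h$ in a Gorenstein ring $P$, let $f=f_1,\dots,f_h$ be a regular
sequence in $J$, and set $J'=(f):J$. If $J'$ is proper, then it is unmixed of
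height $h$ and $(f):J'=J$. Suppose moreover that $P$ is local and $J$ is
perfect, and let $F_\bullet$ be a free resolution of $P/J$ of length $h$. Then
$J'$ is perfect or the unit ideal, and it is generated by $f$ and the entries of
the last component $K_h\to F_h$ of a comparison map from the Koszul complex
$K_\bullet(f)$ to $F_\bullet$. In particular, licci ideals are perfect.

\section{Depth of symbolic powers} \label{sec3}

The aim of this section is a criterion for finite generation and for the
equalities (\ref{eq:depth}). We state the first step for arbitrary divisorial
valuations, because it is needed again in Section \ref{sec4}. From now on,
$\deg t=1$ and $u=t^{-1}$.

\begin{prop} \label{rees}
Let $(X,\Delta)$ be klt and let $v_1,\dots,v_r$ be distinct divisorial
valuations with $A_\Delta(v_i)<1$. Set
$$\fa_k=\{f\in R: v_i(f)\geq k\text{ for all } i\}\qquad\text{and}\qquad
T=\bigoplus_{k\in\ZZ}\fa_kt^k.$$
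Then $T$ and $T_{\geq0}$ are finitely generated $R$-algebras with rational
singularities. If $r=1$ and $a=A(v_1)$, then $T$ is Gorenstein and $\omega_T$ is
generated by $u^{-a}\theta\wedge du$.
\end{prop}

\begin{proof}
Apply Theorem \ref{mmp}(i) to those $v_i$ which are exceptional. We obtain
$\pi:Y\to X$ such that each $v_i$ corresponds to a prime divisor $E_i$ on $Y$,
and every exceptional divisor is one of them. Put $E=\sum E_i$, so that
$\pi_*\OO_Y(-kE)=\fa_k$ for $k\geq0$. The divisor $B$ defined by
$K_Y+B=\pi^*(K_X+\Delta)$ is effective, and $(Y,B)$ is klt. Choose
$0\neq g\in\fa_1$ and let $D=\dv_Y(g)-E\geq0$. For a small rational number
$\eta>0$, the pair $(Y,B+\eta D)$ is klt, and $K_Y+B+\eta D$ is $\QQ$-linearly
equivalent over $X$ to $-\eta E$. By Theorem \ref{mmp}(ii), some Veronese
subalgebra $\bigoplus_{j\geq0}\fa_{cj}t^{cj}$ is finitely generated. For
$0<i<c$, multiplication by $(gt)^{c-i}$ identifies
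$\bigoplus_{j\geq0}\fa_{cj+i}t^{cj+i}$ with an ideal of this subalgebra. Hence
$T_{\geq0}$ and $T=T_{\geq0}[u]$ are finitely generated.

Define valuations on the function field of $X\times\mathbb{A}^1=\Spec R[u]$ by
$$w_i\Big(\sum_j f_ju^j\Big)=\min_j\{v_i(f_j)+j\}.$$
Then $T=\{f\in R[u,u^{-1}]: w_i(f)\geq0\text{ for all } i\}$. It follows that
$T$ is normal, and that every prime divisor of $\Spec T$ contained in $\{u=0\}$
corresponds to one of the $w_i$. The birational morphism
$\sigma:\Spec T\to X\times\mathbb{A}^1$ is an isomorphism over $\{u\neq0\}$.

Choose a rational number $\varepsilon>0$ with
$A_\Delta(v_i)+\varepsilon\leq1$ for all $i$, and set
$$\Theta=\Delta\times\mathbb{A}^1+(1-\varepsilon)(X\times\{0\}).$$
The pair $(X\times\mathbb{A}^1,\Theta)$ is klt. The valuation $w_i$ arises by
blowing up the generic point of $E_i\times\{0\}$ in $Y\times\mathbb{A}^1$. So its
log discrepancy for this pair is $A_\Delta(v_i)+\varepsilon\leq1$. Therefore the
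divisor $\Theta'$ defined by
$K_{\Spec T}+\Theta'=\sigma^*(K_{X\times\mathbb{A}^1}+\Theta)$ is effective. A
divisor over $\Spec T$ has the same log discrepancy for the two pairs. Thus
$(\Spec T,\Theta')$ is klt, and $T$ has rational singularities. If $z$ is a
variable of degree $-1$, then $T_{\geq0}$ is isomorphic to the direct summand
$T[z]_0$ of $T[z]$. By Boutot's theorem \cite{bo}, it has rational singularities
too.

Finally, let $r=1$. The log discrepancy of $w_1$ over $X\times\mathbb{A}^1$,
without boundary, is $a+1$. So $\theta\wedge du$ has order $a$ along $w_1$, while
$w_1(u)=1$. Hence $u^{-a}\theta\wedge du$ has neither zeros nor poles on
$\Spec T$, and it generates $\omega_T$. As $T$ is Cohen--Macaulay, it is
Gorenstein.
\end{proof}

We can now prove the criterion.

\begin{thm} \label{crit}
Let $I$ be a nonzero proper radical ideal of $S$. Suppose that there is a klt
pair $(X,\Delta)$ with $\ord_\pp(\Delta)>\hgt\pp-1$ for every $\pp\in\Min(I)$.
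Then $\Rs(I)$ is Noetherian with rational singularities, the function
$\depth(S/I^{(k)})$ is eventually constant, and {\rm(\ref{eq:depth})} holds. In
particular, this is the case if $\lct(I)>\bight(I)-1$.
\end{thm}

\begin{proof}
The last assertion follows from the others by (\ref{eq:general}). Our hypothesis
says that $A_\Delta(\ord_\pp)<1$ for all $\pp\in\Min(I)$. So Proposition
\ref{rees} gives the statement about $\Rs(I)$. It also shows that
$$G=(T/uT)\otimes_RS=\bigoplus_{k\geq0}I^{(k)}/I^{(k+1)}$$
is a Cohen--Macaulay ring of dimension $n$.

Put $\ell=\ell_s(I)\geq1$ and $\delta=n-\ell$. Choose $c$ with
$I^{(cj)}=(I^{(c)})^j$ for all $j$. If $f\in I^{(k+1)}$, then
$f^c\in I^{(c)}I^{(ck)}\subseteq\mm I^{(ck)}$. Thus the surjection
$\Rs(I)/\mm\Rs(I)\to G/\mm G$ has nilpotent kernel, and $\dim G/\mm G=\ell$.
Consequently $\mm G$ has grade $\delta$, and $H^i_\mm(G_k)=0$ for $i<\delta$ and
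all $k$. The exact sequences
$$0\longrightarrow G_k\longrightarrow S/I^{(k+1)}\longrightarrow
S/I^{(k)}\longrightarrow0$$
show that $\depth(S/I^{(k)})\geq\delta$ for all $k$, and that $H^\delta_\mm(G_k)$
embeds in $H^\delta_\mm(S/I^{(k+1)})$. It is therefore enough to prove that
$H^\delta_\mm(G_k)\neq0$ for all large $k$.

Let $\qq$ be a minimal prime of $\mm G$ with $\dim G/\qq=\ell$. It is
homogeneous of height $\delta$. Let $U$ be the set of homogeneous elements
outside $\qq$, and set $G'=U^{-1}G$. Then $G'_0$ is a Noetherian local ring
whose maximal ideal contains the image of $\mm$, and each $G'_k$ is a finite
$G'_0$-module. We have $H^i_\mm(G')=U^{-1}H^i_\mm(G)=0$ for $i<\delta$. The same
vanishing holds for $i>\delta$, since $\dim G_\qq=\delta$ and a graded
$G'$-module is zero if its localization at $\qq$ is zero. Hence
$H^\delta_\mm(G'_k)\neq0$ whenever $G'_k\neq0$.

Since $I$ is radical, a general $\KK$-linear combination $b$ of its generators
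satisfies $\ord_\pp(b)=1$ for all $\pp\in\Min(I)$. Its class in $G_1$ is then a
nonzerodivisor of $G$. So $G'_k\neq0$ for every $k\geq0$.

As $\ell\geq1$, there is an element $f\in U$ of some degree $d>0$. Fix
$0\leq k<d$ and a nonzero element $\xi/s\in H^\delta_\mm(G'_k)$, with $s\in U$
and $\xi\in H^\delta_\mm(G)$ homogeneous. No element of $U$ annihilates $\xi$.
Thus, for each $j\geq0$, the element $f^js^{d-1}\xi$ is nonzero of degree
$k+d(j+\deg s)$. As $k$ and $j$ vary, these degrees include all large integers.
\end{proof}

For a squarefree monomial ideal, the hypothesis of Theorem \ref{crit} holds with
$\Delta=(1-\varepsilon)\dv(x_1\cdots x_n)$ and $0<\varepsilon<1/n$. So the
theorem contains the characteristic zero case of the known formula
(\ref{eq:depth}). The following classical example shows that its inequalities
must be strict.

\begin{exmp} \label{nine}
Let $I\subset\mathbb{C}[x,y,z]$ be the ideal of nine distinct points $p_i$ on a
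smooth cubic $C=V(f)$, chosen so that $\OO_C(3)(-\sum p_i)$ is not a torsion
line bundle. This ideal is perfect of height two, and hence licci. Since
$f\in I\subseteq\mm^3$ and $\lct(f)=1$, we have $\lct(I)=1$. Restriction to $C$
and induction on $c$ show that the only forms of degree at most $3c$ in
$I^{(c)}$ are the scalar multiples of $f^c$. Therefore the component of
$(I^{(c)})^j$ of degree $3cj+1$ is $f^{c(j-1)}[I^{(c)}]_{3c+1}$, and its
dimension does not depend on $j$. On the other hand,
$$\dim[I^{(m)}]_{3m+1}\geq\binom{3m+3}{2}-9\binom{m+1}{2}=3m+3.$$
So no Veronese subalgebra of $\Rs(I)$ is standard graded, and $\Rs(I)$ is not
Noetherian.
\end{exmp}

\section{Symbolic powers of Du Bois ideals} \label{sec4}

We now show that Theorem \ref{crit} applies to the two classes of Du Bois ideals
named in the introduction, beginning with licci ideals. The first lemma
translates the Du Bois property into a bound on degrees.

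\begin{lem} \label{weights}
Let $T=\bigoplus\fa_kt^k$ be the algebra of Proposition \ref{rees} for a single
valuation $v$. Let $I\subset R$ be a Du Bois ideal whose minimal primes all have
height $h$, and set $J=\bigoplus_k(I\cap\fa_k)t^k$. Then $J$ is an unmixed ideal
of $T$ of height $h$, generated in degrees at least $v(I)$, and the module
$\Ext^h_T(T/J,T)$ is generated in degrees at least $-A(v)$.
\end{lem}

\begin{proof}
The ideal $J$ is the contraction of $IR[u,u^{-1}]$. So it is radical and unmixed
of height $h$, and $u$ lies in none of its minimal primes. If $\lambda=v(I)$ and
$k\leq\lambda$, then $J_k=It^k=u^{\lambda-k}J_\lambda$. This proves the assertions
about $J$.

Put $Z=\Spec R/I$ and $V=\Spec T/J$. The dense open subset $\{u\neq0\}$ of $V$
is $Z\times\mathbb{G}_m$. Hence $\omega_V$ is a graded submodule of
\begin{equation} \label{eq:omega}
\omega_V[u^{-1}]=\bigoplus_{j\in\ZZ}u^j\,\omega_Z\wedge du,
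\end{equation}
in which the $j$-th summand has degree $-j-1$.

{\bf Claim.} For every $\xi\in\omega_Z$, we have $\xi\wedge du\in\omega_V$.

{\it Proof of the Claim.} By the condition $(S_2)$, it suffices to check this at
the generic points of $\{u=0\}$. For that, it is enough to show that
$\xi\wedge du$ has no pole along any prime divisor $F$ of the normalization of
$V$ on which $u$ vanishes. Take $\rho:Z'\to Z$ and $\Gamma$ as in (D2). The form
$\xi\wedge du/u$ on $Z'\times\mathbb{A}^1$ has at most logarithmic poles along the
simple normal crossing divisor $\Gamma\times\mathbb{A}^1+Z'\times\{0\}$. The
divisorial valuation $\ord_F$ has a center on $Z\times\mathbb{A}^1$, and hence on
$Z'\times\mathbb{A}^1$, because $\rho$ is proper. A smooth variety with a reduced
simple normal crossing divisor is log canonical, so
$\ord_F(\xi\wedge du/u)\geq-1$. Since $\ord_F(u)\geq1$, the claim follows.

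By the claim and (\ref{eq:omega}), each component of $\omega_V$ of degree less
than $-1$ is obtained from the component of degree $-1$ by multiplying by a power
of $u$. So $\omega_V$ is generated in degrees at least $-1$. The adjunction
isomorphism $\omega_V\cong\Ext^h_T(T/J,\omega_T)$ is canonical, and therefore
respects the gradings. By Proposition \ref{rees}, the module $\omega_T$ is free
on a generator of degree $A(v)-1$. Thus $\Ext^h_T(T/J,T)$ is generated in degrees
at least $-1-(A(v)-1)=-A(v)$.
\end{proof}

The next lemma is the degree count of Huneke and Ulrich \cite[Section 5]{hu}, in
the form that we need. Fix positive integers $h$ and $\lambda$, and let $P$ be a
finitely generated $\ZZ$-graded Gorenstein domain over $\KK$. We say that a proper
homogeneous ideal $J\subset P$ {\it satisfies} $(*)$ if it is unmixed of height
$h$, it is generated in degrees at least $\lambda$, and $\Ext^h_P(P/J,P)$ is
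generated in degrees at least $-(h-1)\lambda$.

\begin{lem} \label{link}
Assume that the elements of positive degree generate a proper ideal of $P$, and
that $J$ satisfies $(*)$. Let $b_1,\dots,b_m$ be homogeneous generators of $J$ of
degrees at least $\lambda$. Set $P'=P[y_{il}:1\leq i\leq h,\ 1\leq l\leq m]$, with
$\deg y_{il}=\lambda-\deg b_l\leq0$, and $f_i=\sum_ly_{il}b_l$. Then
$J'=(f_1,\dots,f_h):JP'$ satisfies $(*)$.
\end{lem}

\begin{proof}
Since $J$ has grade $h$, the generic combinations $f=f_1,\dots,f_h$ form a
regular sequence. They are homogeneous of degree $\lambda$. Thus
$$J'/(f)={\rm Hom}_{P'}(P'/JP',P'/(f))\cong
\big(\Ext^h_P(P/J,P)\otimes_PP'\big)(-h\lambda)$$
is generated in degrees at least $h\lambda-(h-1)\lambda=\lambda$, and so is $J'$.
The new variables have nonpositive degrees, so $J'\subseteq P_{>0}P'\neq P'$.
Hence $J'$ is unmixed of height $h$ and $(f):J'=JP'$. The same isomorphism, applied
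to $J'$, gives
$$\Ext^h_{P'}(P'/J',P')\cong\big(JP'/(f)\big)(h\lambda).$$
This module is generated in degrees at least $\lambda-h\lambda$.
\end{proof}

\begin{prop} \label{licci}
If $I$ is a licci Du Bois ideal of height $h$, then $\lct(I)>h-1$.
\end{prop}

\begin{proof}
Suppose that $\lct(I)\leq h-1$. Shrink $X$ so that $R/I$ is Du Bois and
equidimensional. Let $v$ be a valuation which computes $\lct(I)$, and put
$\lambda=v(I)$. Then $A(v)\leq(h-1)\lambda$. Taking $c$ close to $\lct(I)$ in
(\ref{eq:general}), we get a klt pair with
$$A_\Delta(v)\leq(\lct(I)-c)\lambda<1.$$
So Proposition \ref{rees} applies to $v$. By Lemma \ref{weights}, the ideal
$J_0=J$ of the Gorenstein ring $P_0=T$ satisfies $(*)$.

Let $\varphi_0:T\to S$ be the $R$-algebra map given by setting $t=1$. Then
$\varphi_0(J_0)S=I$. Since the center of $v$ contains $x$, we have
$\varphi_0(T_{>0})\subseteq\mm$, and in particular $T_{>0}T\neq T$. Repeated use
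of Lemma \ref{link} produces polynomial extensions
$P_0\subset P_1\subset\cdots$ by variables of nonpositive degree, and ideals
$J_j\subset P_j$ satisfying $(*)$. As $J_j\subseteq T_{>0}P_j$, we see that
\begin{equation} \label{eq:inm}
\varphi(J_j)\subseteq\mm\quad\text{for every homomorphism }
\varphi:P_j\to S\text{ extending }\varphi_0.
\end{equation}

Let $I=I_0,\dots,I_s$ be a chain of links ending in a complete intersection.
Append $I_{s+1}=S$, which equals $(\alpha):I_s$ for a regular sequence $\alpha$
generating $I_s$. For $0\leq j\leq s+1$, we construct extensions
$\varphi_j:P_j\to S$ of $\varphi_0$ such that $\varphi_j(J_j)S=I_j$ and, when
$j\leq s$, the localization of $J_j$ at $\varphi_j^{-1}(\mm)$ is perfect. For $j=0$
this holds because $I$ is perfect, $\varphi_0(u)=1$ and
$J_0[u^{-1}]=IR[u,u^{-1}]$.

Suppose that $\varphi_j$ has been constructed for some $j\leq s$, and write
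$I_{j+1}=(\alpha):I_j$. In the notation of Lemma \ref{link}, the elements
$\varphi_j(b_l)$ generate $I_j$. So the images of the $y_{il}$ can be chosen in such
a way that $\varphi_{j+1}(f_i)=\alpha_i$. Let $Q$ be the localization of $P_{j+1}$
at $\varphi_{j+1}^{-1}(\mm)$. The ideal $J_jQ$ is perfect of height $h$. Let
$F_\bullet$ be a free resolution of $Q/J_jQ$ of length $h$, with a comparison map
$K_\bullet(f)\to F_\bullet$. The complex $F_\bullet\otimes_QS$ has length $h$, and its
homology is supported on $V(I_j)$, where $I_j$ has grade $h$. By the acyclicity
lemma, it is a resolution of $S/I_j$. The comparison map specializes to a
comparison map $K_\bullet(\alpha)\to F_\bullet\otimes_QS$. The description of links in
Section \ref{sec2} now gives $\varphi_{j+1}(J_{j+1})S=I_{j+1}$, and shows that
$J_{j+1}Q$ is perfect if $j+1\leq s$.

At the last step we obtain $\varphi_{s+1}(J_{s+1})S=S$, contrary to
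(\ref{eq:inm}).
\end{proof}

Linkage does not reach the ideals of height two which are not perfect. For them
we use a duality argument. If $I$ is radical, we can write $I=gI'$, where $(g)$
is the intersection of the minimal primes of height one and $I'$ is the
intersection of the others. Then $I^{(k)}=g^kI'^{(k)}$ for all $k$.

\begin{lem} \label{two}
Let $I=gI'$ be a Du Bois ideal, written as above. If $I'\neq S$, then
$\lct(I')>1$.
\end{lem}

\begin{proof}
Take $\pi:W\to X$ and $E$ as in (D1). Write $I\OO_W=\OO_W(-D)$ and $K=K_{W/X}$,
and set $\mathcal{L}=\OO_W(K+E-D)$. We have
$D-E=\lfloor(1-\varepsilon)D\rfloor$ for small $\varepsilon>0$. So, by local
vanishing \cite[Section 9.4]{l}, the complex $\mathbf{R}\pi_*\mathcal{L}$ is an
ideal $\mathcal{J}$ of $\OO_X$.

Let $I^\vee=\mathbf{R}{\rm Hom}(I,\OO_X)$. By (D1) and Grothendieck duality,
$I^\vee\simeq\mathbf{R}\pi_*\OO_W(K+E)$, and the evaluation map
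${\rm ev}:I\otimes^{\mathbf{L}}I^\vee\to\OO_X$ is the product
$$\mathbf{R}\pi_*\OO_W(-E)\otimes^{\mathbf{L}}\mathbf{R}\pi_*\OO_W(K+E)
\longrightarrow\mathbf{R}\pi_*\OO_W(K)=\OO_X.$$
Consider the natural maps
$$\alpha:\mathbf{L}\pi^*I\to\OO_W(-D)\qquad\text{and}\qquad
\beta:\mathbf{L}\pi^*I^\vee\to\OO_W(K+E).$$
The quasi-isomorphism in (D1) factors through $\mathbf{R}\pi_*\OO_W(-D)$. Hence
${\rm ev}$ is the adjoint $I\otimes^{\mathbf{L}}I^\vee\to\mathcal{J}$ of
$\alpha\otimes\beta$, followed by the inclusion $\mathcal{J}\subseteq\OO_X$. The
identity of $I$ is an element of $H^0(I\otimes^{\mathbf{L}}I^\vee)$, and its image
under ${\rm ev}$ is ${\rm rank}(I)=1$. Thus $\mathcal{J}=\OO_X$. This means that
$K+E-D$ is effective. If $s:\OO_W\to\mathcal{L}$ is its canonical section, then
adjunction gives
\begin{equation} \label{eq:pair}
\alpha\otimes\beta=s\circ\mathbf{L}\pi^*({\rm ev}).
\end{equation}

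Let $F$ be a prime divisor on $W$ with $\ord_F(I')>0$. Its coefficient in $K+E-D$
is $A(\ord_F)-\ord_F(I)$. Suppose that this coefficient is zero, so that $s$ is
invertible at the generic point of $F$. Restrict (\ref{eq:pair}) to the function
field $\kappa$ of $F$. We find that the perfect pairing between
$I\otimes\kappa=H^0(I\otimes^{\mathbf{L}}\kappa)$ and
$H^0(I^\vee\otimes^{\mathbf{L}}\kappa)$ is a product of two linear forms. So
$\dim_\kappa(I\otimes\kappa)\leq1$, and $I'\cong I$ is principal at the generic
point of $\pi(F)$. This is impossible, since $I'$ is a proper ideal of height at
least two there. Hence $A(\ord_F)>\ord_F(I)\geq\ord_F(I')$. As $\pi$ is also a log
resolution of $I'$, the lemma follows.
\end{proof}

Our main result now follows.

\begin{thm} \label{main}
Let $I\subset S$ be a nonzero proper Du Bois ideal. Suppose that $I$ is licci or
that $\bight(I)\leq2$. Then $\Rs(I)$ is Noetherian and has rational singularities.
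In particular, it is normal and Cohen--Macaulay. Moreover, $\depth(S/I^{(k)})$ is
eventually constant, and
$$\min_k\depth(S/I^{(k)})=\lim_{k\to\infty}\depth(S/I^{(k)})=n-\ell_s(I).$$
\end{thm}

\begin{proof}
If $I$ is licci, apply Proposition \ref{licci} and Theorem \ref{crit}. Now assume
that $\bight(I)\leq2$ and write $I=gI'$. By Lemma \ref{two} and
(\ref{eq:general}), there is a klt pair $(X,\Delta)$ with $\ord_\pp(\Delta)>1$ for
all $\pp\in\Min(I')$; if $I'=S$, we take $\Delta=0$. For a small rational number
$\varepsilon>0$, the pair $(X,\Delta+\varepsilon\dv(g))$ is still klt, and it
satisfies the hypothesis of Theorem \ref{crit} for $I$.
\end{proof}

The examples of Du Bois singularities in Section \ref{sec2} give the following
special cases.

\begin{cor}
Let $I$ be a nonzero proper ideal which is licci or has big height at most two.
The conclusions of Theorem \ref{main} hold if $S/I$ has rational or log canonical
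singularities, and also if $I$ is homogeneous and has a squarefree initial ideal.
\end{cor}

\section{The index of depth stability} \label{sec5}

In this last section, $S=\KK[x_1,\dots,x_n]$. The ring $S$ has only finitely many
squarefree monomial ideals, whereas the ideals of Theorem \ref{main} move in
families. We show that their symbolic powers nevertheless have only finitely many
numerical types.

\begin{thm} \label{uniform}
Let $I$ range over the nonzero proper homogeneous Du Bois ideals of $S$ which are
licci or have big height at most two. Then there are only finitely many
possibilities for the function $(i,k)\mapsto\beta_i(I^{(k)})$, and hence for the
function $k\mapsto\depth(S/I^{(k)})$. There is an integer $N(n)$, depending only on
$n$, such that ${\rm dstab}_s(I)\leq N(n)$ and $\Rs(I)$ is generated over $S$ in
degrees at most $N(n)$.
\end{thm}

\begin{proof}
By (D3), we have ${\rm reg}(S/I)\leq\dim S/I\leq n-1$. So $I$ is generated in
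degrees at most $n$. Principal ideals are trivial, and otherwise replacing $I=gI'$
by $I'$ changes none of the invariants in question. By Proposition \ref{licci} and
Lemma \ref{two}, it suffices to fix $h$ and treat the class $\Phi$ of homogeneous
radical ideals which are generated in degrees at most $n$, are unmixed of height
$h$, and have log canonical threshold greater than $h-1$. These conditions and our
invariants do not change under field extensions, so we may assume that
$\KK=\mathbb{C}$.

The coefficients of the generators of these ideals range over an affine space. By
Noetherian induction, it is enough to consider an irreducible affine subvariety
$\Spec C$ of it in which the members of $\Phi$ are dense, and to prove the assertions
over a nonempty open subset of $\Spec C$. Let $\mathcal{I}\subset C[\mathbf{x}]$ be
the corresponding ideal, $L$ the fraction field of $C$, and
$I_L=\mathcal{I}L[\mathbf{x}]$. Being geometrically reduced of pure codimension $h$
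is a constructible condition on the fibers. By spreading out a log resolution, we
also see that general fibers have the same log canonical threshold as the geometric
generic fiber. Therefore Theorem \ref{crit} applies over $\overline L$. Symbolic
powers commute with the extension $L\subseteq\overline L$, so $\Rs(I_L)$ is finitely
generated.

Choose homogeneous elements $b_j\in C[\mathbf{x}]\cap I_L^{(k_j)}$, with $k_j\geq2$,
such that $I_Lt$ and the finitely many elements $b_jt^{k_j}$ generate $\Rs(I_L)$. Set
$$\mathcal{T}=C[\mathbf{x}][u,\ \mathcal{I}t,\ b_jt^{k_j}].$$
Choose $e\in C[\mathbf{x}]$ outside the minimal primes of $I_L$ such that $V(I_L)$ is
smooth where $e\neq0$. On that open set, the symbolic and ordinary powers of $I_L$
agree. After inverting a nonzero element of $C$, and using generic freeness for (3),
we may assume the following.
\begin{itemize}
\item[(1)] $\mathcal{T}_1=\mathcal{I}t$ and
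$\mathcal{T}[e^{-1}]=C[\mathbf{x}][e^{-1}][u,\mathcal{I}t]$.
\item[(2)] $V(\mathcal{I})\setminus V(e)$ is smooth over $C$.
\item[(3)] The rings $\mathcal{T}$, $\mathcal{T}/(u)$ and $\mathcal{T}/(u,e)$, and the
Koszul homology modules $H_i(\mathbf{x};\mathcal{T})$, which are finite over
$\mathcal{T}$, are free over $C$.
\end{itemize}

The element $u$ is a nonzerodivisor on $\mathcal{T}$. The element $e$ is a
nonzerodivisor on $\mathcal{T}/(u)$, because this is true after tensoring with $L$. By
(3), both properties pass to the fiber $\mathcal{T}_z$ over each closed point $z$. Hence
$\mathcal{T}_z=\bigoplus_k\mathfrak{b}_kt^k$ for a filtration of $S$ by ideals
$\mathfrak{b}_k$, and $e_z$ is a nonzerodivisor modulo every $\mathfrak{b}_k$. By (1), we
have $\mathfrak{b}_1=I_z$ and $\mathfrak{b}_k=I_z^k:e_z^\infty$. In particular, $e_z$ lies
in no minimal prime of $I_z$, and (2) gives $\mathfrak{b}_k=I_z^{(k)}$.

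It follows that $\Rs(I_z)$ is generated in degrees at most $\max_j\{1,k_j\}$ for every
$z$. By (3), the Koszul homology commutes with passing to fibers. Its bigraded
components are finite projective $C$-modules, so
$$\dim_\KK{\rm Tor}_i^S(I_z^{(k)},\KK)=\dim_\KK H_i(\mathbf{x};\mathcal{T}_z)_k$$
is independent of $z$, for all $i$ and $k$ at once. This completes the Noetherian
induction. By the Auslander--Buchsbaum formula, only finitely many depth functions
occur. Each of them is eventually constant by Theorem \ref{crit}, which bounds
${\rm dstab}_s(I)$.
\end{proof}

\end{document}
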